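\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Noncommuting weights]{The sharp Doob inequality \\ for noncommuting Muckenhoupt weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L53; Secondary: 60G42, 42B25}
\keywords{Noncommutative martingales, maximal inequalities, operator $A_p$ weights}

\begin{abstract}
We prove Doob's maximal inequality in an arbitrary filtered semifinite von Neumann algebra for operator $A_p$ weights, $2\le p<\infty$, with no commutation assumptions. The constant is $c_p[w]_{A_p}^{1/(p-1)}$, and the exponent is optimal. For $p<2$ the inequality fails even for operator $A_1$ weights, and we prove it under a stronger condition. We also show that uniform boundedness of the conditional expectations does not imply the maximal inequality for any $p$. As an application, we obtain dimension-free operator-weighted bounds for the Hardy--Littlewood averages.
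\end{abstract}
\maketitle

\section{Introduction}

Maximal inequalities are a basic tool of noncommutative probability, and weights are a basic tool of classical harmonic analysis. This paper combines the two when the weight is a genuine operator, which need not commute with the martingale or with its own conditional expectations.

Let us recall the background. Muckenhoupt \cite{Mu} showed that the maximal operator is bounded on $L_p(w)$ exactly when $w\in A_p$. Buckley \cite{Bu} found the optimal bound $c_p[w]_{A_p}^{1/(p-1)}$, and Lerner's proof \cite{Le} of it applies to any filtration. For martingales in a von Neumann algebra, the unweighted weak-type inequality is due to Cuculescu \cite{Cu} and the strong-type inequality to Junge \cite{Ju}. The latter also holds for nontracial states which are preserved by the conditional expectations \cite{Ju,HJX}.

Ga\l\k{a}zka, Jiao, Os\k{e}kowski and Wu \cite{GJOW} asked how much of the weighted theory survives in this setting. They proved Buckley's bound for scalar weights $w\otimes I$ in $L_\infty(X)\overline\otimes\mathcal N$. Such a weight is central, so $\tau(w\,\cdot)$ is again a trace, and their argument depends on this.

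For weights which do not commute, the known theory is essentially finite-dimensional. The matrix $A_2$ condition governs the Hilbert transform \cite{TV} and the Christ--Goldberg maximal operator \cite{CG}. Recently Hong and Yin \cite{HY} characterized the matrix weights of a fixed size which satisfy a noncommutative Hardy--Littlewood inequality, by the uniform boundedness of the averages. In infinite dimensions the $A_2$ condition controls neither martingale transforms nor the Hilbert transform \cite{GPTV1,GPTV2}; see \cite{HLYY} for further obstructions. We will see that it does control Doob's inequality.

Let $(\M,\tau)$ be a semifinite von Neumann algebra with a filtration $(\M_n)_{n\ge0}$ and trace-preserving conditional expectations $\E_n$. For $1<p<\infty$ put $s=1/(p-1)$. A \emph{weight} is a positive injective operator $w$ such that $w$ and $\sigma=w^{-s}$ belong to $L_1(\M)+\M$. We write $w_n=\E_nw$ and $\sigma_n=\E_n\sigma$. For $p\ge2$, we say that $w\in A_p$ if
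\begin{equation}\label{Ap}
[w]_{A_p}:=\sup_{n\ge0}\big\|w_n^{s/2}\sigma_nw_n^{s/2}\big\|_\infty^{p-1}<\infty .
\end{equation}
For scalar weights this is Muckenhoupt's characteristic, and for $p=2$ it is the operator $A_2$ characteristic of \cite{TV}. We let $[w]_{A_1}$ be the least $C$ such that $w_n\le Cw$ for all $n$. Operator monotonicity and Jensen's inequality give $[w]_{A_p}\le[w]_{A_q}\le[w]_{A_1}$ for $2\le q\le p$. The symbol $\lesssim$ denotes an inequality up to a factor depending only on $p$.

Here is our main result.

\begin{theorem}\label{main}
Let $2\le p<\infty$ and $w\in A_p$. For any positive $x$ with $\tau(wx^p)<\infty$ there is a positive operator $a$ such that $\E_nx\le a$ for all $n\ge0$ and
\begin{equation}\label{wdoob}
\tau(wa^p)^{1/p}\lesssim[w]_{A_p}^{1/(p-1)}\,\tau(wx^p)^{1/p}.
\end{equation}
The exponent $1/(p-1)$ cannot be lowered.
\end{theorem}

For scalar weights this is the case $p\ge 2$ of \cite[Theorem 1.1]{GJOW}, and the optimality goes back to \cite{Bu}. If $\tau(w)=1$, then \eqref{wdoob} is Doob's inequality for the moments in the state $\tau(w\,\cdot)$, with no relation assumed between its modular group and the filtration. For matrix weights the constant does not depend on the size of the matrices. To our knowledge, \eqref{wdoob} is new for every $p\geq 2$, even with an unspecified dependence on $[w]_{A_p}$.

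The restriction $p\ge2$ is necessary: below $2$, no class of weights containing $A_1$ can work.

\begin{theorem}\label{small}
Let $1<p<2$.
\begin{enumerate}[\rm (i)]
\item If $w^{1/(p-1)}\in A_2$, then the assertion of Theorem \ref{main} holds with the constant $c_p[w^{1/(p-1)}]_{A_2}$ in \eqref{wdoob}.
\item It does not hold with any constant depending only on $p$ and $[w]_{A_1}$, even for $B(\ell_2)$-valued dyadic martingales.
\end{enumerate}
\end{theorem}

For scalar weights the hypothesis in (i) is stronger than $A_p$, so in this range our result does not contain that of \cite{GJOW}.

Classically, $A_p$ is equivalent to the uniform boundedness of the $\E_n$ on $L_p(w)$. One might hope to use this necessary condition in place of \eqref{Ap}. This is impossible for every $p$.

\begin{theorem}\label{nomuck}
For each $N\ge2$ there is a matrix weight $w$ on a finite filtered probability space with the following properties for all $1<p<\infty$.
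\begin{enumerate}[\rm (i)]
\item For each $n$ and $y\ge0$ there is $a\ge\E_ny$ with $\tau(wa^p)\lesssim\tau(wy^p)$.
\item There is a nonzero $x\ge0$ such that each $a$ with $\E_nx\le a$ for all $n$ satisfies $\tau(wa^p)\gtrsim\log N\cdot\tau(wx^p)$.
\end{enumerate}
\end{theorem}

One can also measure $x$ by the symmetric norm $\|w^{1/2p}xw^{1/2p}\|_p$, as in \cite{HY}. Both counterexamples remain valid for this norm. We prove the corresponding maximal inequality for $w\in A_q$, $2\le q<p$, and leave the case $q=p$ open.

Let us comment on the proof. The main obstacle is that $a\le b$ does not imply $axa\le bxb$, so \eqref{Ap} cannot be inserted into a change of measure. We apply it only inside monotone operations, namely parallel sums and shorted operators. The martingale is first dominated by processes whose inverses are supermartingales. These are then cut into pieces of controlled size and rank. Finally, the pieces are majorized by minimizing a Bellman-type functional at each time. The characteristic enters only in the first step. This division follows Lerner \cite{Le}, and the passage from level estimates to a majorant follows Junge and Xu \cite{JX} and Dirksen \cite{Di}.

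The paper is organized as follows. Section 2 contains the preliminaries. Theorems \ref{main} and \ref{small}\,(i) are proved in Section 3. Section 4 treats the symmetric norm and metric spaces, and Section 5 contains the counterexamples.

\section{Preliminaries}

\subsection{Operators and martingales}
Scalars are identified with multiples of the identity, $1_B(a)$ is a spectral projection, and $\ell(a)$ is the left support of $a$. The letters $\eta,\kappa$ always denote elements of $2^{\Z}$. We often use the Cauchy--Schwarz inequality
\begin{equation}\label{CS}
\Big(\sum_j\xi_j\Big)\Big(\sum_j\xi_j\Big)^*\le\Big(\sum_jc_j^{-1}\Big)\sum_jc_j\xi_j\xi_j^*,\qquad c_j>0,
\end{equation}
and Jensen's inequality $\E_ng(a)\le g(\E_na)$ for operator concave $g$.

A \emph{stopping sequence} is an increasing adapted sequence of projections. Given an adapted self-adjoint sequence $(h_n)$, Cuculescu's construction sets
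$$q_{-1}=1,\qquad \pi_n=1_{(0,\infty)}(q_{n-1}h_nq_{n-1}),\qquad q_n=q_{n-1}-\pi_n .$$
Then $1-q_n=\sum_{k\le n}\pi_k$ is a stopping sequence, $q_nh_nq_n\le0$ and $\pi_nh_n\pi_n\ge0$.

\subsection{Parallel sums and shorted operators}
We refer to \cite{AT} for the following facts. The parallel sum of positive invertible $a,b\in\M$ is $a:b=(a^{-1}+b^{-1})^{-1}$. It extends to all positive $a,b$ by decreasing strong limits. It is homogeneous, monotone in both arguments and dominated by each of them. If $a+b$ is invertible, then $a:b=a-a(a+b)^{-1}a$. Since $c:c=c/2$,
\begin{equation}\label{meet}
0\le c\le a\ \text{ and }\ c\le b\quad\Longrightarrow\quad c\le2(a:b).
\end{equation}

If $a$ is positive and invertible and $V$ is a projection, the shorted operator $S_V(a)$ is the largest positive operator below $a$ which is supported by $V$. It increases with $a$ and $V$, and $S_V(a)\le VaV$. With $P=\ell(a^{-1/2}V)$, we have
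\begin{equation}\label{short}
S_V(a)=a^{1/2}Pa^{1/2}=\lim_{t\to\infty}\big(a^{-1}+t(1-V)\big)^{-1}.
\end{equation}

Let $\Hc$ be the class of adapted sequences $X=(X_n)$ in $\M_+$ such that $((X_n+\delta)^{-1})_n$ is a supermartingale for every $\delta>0$.

\begin{lemma}\label{H}
\begin{enumerate}[\rm (i)]
\item An invertible $X$ lies in $\Hc$ if and only if $X^{-1}$ is a supermartingale. Increasing adapted sequences in $\M_+$ lie in $\Hc$.
\item $\Hc$ is closed under positive multiples, sums, parallel sums, decreasing strong limits and powers with exponents in $(0,1]$.
\item If $X\in\Hc$ is invertible and $V$ is a stopping sequence, then $(S_{V_n}(X_n))_n\in\Hc$.
\item Every $X\in\Hc$ is a submartingale.
\end{enumerate}
\end{lemma}

\begin{proof}
For invertible $a,b$ we have $a:b\le c^*ac+(1-c)^*b(1-c)$, with equality for $c=(a+b)^{-1}b$. Choosing the $c\in\M_n$ which is optimal for $\E_na$ and $\E_nb$, we get $\E_n(a:b)\le\E_na:\E_nb$. So parallel sums of invertible supermartingales are supermartingales. Now (i) follows from $(X+\delta)^{-1}=X^{-1}:\delta^{-1}$ and the operator monotonicity of $-1/t$.

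Decreasing limits are handled by the normality of $\E_n$, so in (ii) we may assume invertibility. Then use $(X+Y)^{-1}=X^{-1}:Y^{-1}$, $(X:Y)^{-1}=X^{-1}+Y^{-1}$, and the operator monotonicity and concavity of the powers. Part (iii) follows from the limit in \eqref{short}. Finally,
$X_n+\delta\le\big(\E_n(X_{n+1}+\delta)^{-1}\big)^{-1}\le\E_nX_{n+1}+\delta$.
\end{proof}

\subsection{Weighted maximal norms}\label{norms}
Let $f_i=1_{[2^i,2^{i+1})}(w)$. Replacing $w$ by $\sum_i2^if_i$ changes the moments $\tau(wx^p)$, the symmetric norms and the characteristics by factors depending only on $p$. So in Sections 2--4 we assume that
$$w=\sum_{i\in\Z}2^if_i .$$
Let $\D$ be the commutant of $w$ in $\M$. On $\D$ the functional $\tau(w\,\cdot)$ is a trace. We denote its $L_p$ space by $L_p^w(\D)$, with norm $\|\cdot\|_{p,w}$. This space is reflexive. It embeds continuously into $L_1(\M)+\M$, because $a\le wa^p+\sigma$ for positive $a$ commuting with $w$. For a sequence $Y=(Y_n)$ of positive operators put
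$$\|Y\|_*=\inf\{\|a\|_{p,w}:\ a\in L_p^w(\D),\ Y_n\le a\text{ for all }n\}.$$
This functional is homogeneous, monotone and subadditive.

If $w$ and $w^{-1}$ are bounded, weak compactness gives a \emph{Fatou property}. Suppose that for all $N$ and $\delta>0$ there is $Y'$ with $\|Y'\|_*\le C$ and $Y_n\le Y_n'+\delta$ for $n\le N$. Then $\|Y\|_*\le C$.

\begin{lemma}\label{sum}
If $0\le P_\kappa\le1$ for $\kappa$ in a finite set, then $\sum_\kappa\kappa P_\kappa\lesssim\big(\sum_\kappa\kappa^pP_\kappa\big)^{1/p}$.
\end{lemma}

\begin{proof}
Let $A=\sum_\kappa\kappa^pP_\kappa$. For $(\kappa/2)^p\le t\le\kappa^p$ we have $A\ge tP_\kappa$, and hence $A(t+A)^{-1}\ge P_\kappa/2$. Insert this into $A^{1/p}=c_p\int_0^\infty t^{1/p-1}A(t+A)^{-1}dt$.
\end{proof}

\begin{lemma}\label{commute}
Every positive $x$ with $\tau(wx^p)<\infty$ has a majorant $a\in L_p^w(\D)$ with $\|a\|_{p,w}^p\lesssim\tau(wx^p)$.
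\end{lemma}

\begin{proof}
Put $e_\kappa=1_{(\kappa/2,\kappa]}(x)$ and $e_{\kappa,j}=1_{(2^{j-1},2^j]}(e_\kappa we_\kappa)$. Then
$$x\le\sum_{\kappa,j}\kappa e_{\kappa,j},\qquad \sum_{\kappa,j}\kappa^p2^j\tau(e_{\kappa,j})\lesssim\tau(wx^p).$$
By \eqref{CS}, $x\lesssim\sum_{m\in\Z}(1+m^2)a_m$, where $a_m=\sum_{\kappa,j}\kappa f_{j+m}e_{\kappa,j}f_{j+m}$. Since $e_{\kappa,j}we_{\kappa,j}\le2^j$, we have $e_{\kappa,j}f_{j+m}e_{\kappa,j}\le2^{-m_+}e_{\kappa,j}$. So $P_\kappa=2^{m_+}f_{j+m}e_{\kappa,j}f_{j+m}$ is a contraction with $\tau(P_\kappa)\le\tau(e_{\kappa,j})$. Apply Lemma \ref{sum} for each $j$ and use monotone convergence. This gives
$$\|a_m\|_{p,w}^p\lesssim2^{m-pm_+}\sum_{\kappa,j}\kappa^p2^j\tau(e_{\kappa,j}),$$
which decays geometrically in $|m|$.
\end{proof}

Together, the two lemmas show that for a constant sequence,
\begin{equation}\label{levels}
\Big\|\sum_\kappa\kappa P_\kappa\Big\|_*^p\lesssim\sum_\kappa\kappa^p\tau(wP_\kappa)\qquad\text{if }0\le P_\kappa\le1 .
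\end{equation}

\section{Weighted Doob's maximal inequality}

We prove Theorem \ref{main} and Theorem \ref{small}\,(i) together. Define
\begin{align*}
\rho_n&=w_n^s, & K&=[w]_{A_p}^s &&\text{if }p\ge2,\\
\rho_n&=\E_n(w^s), & K&=[w^s]_{A_2} &&\text{if }p<2.
\end{align*}
Jensen's inequality shows that $K\ge1$. In view of Lemma \ref{commute}, it is enough to prove that
\begin{equation}\label{goal}
\|(\E_nx)_n\|_*\lesssim K\|x\|_{p,w}\qquad\text{for positive }x\in L_p^w(\D).
\end{equation}

Until the last subsection we assume that $w$ and $w^{-1}$ are bounded, that $0\le n\le N$, and that $\M_N=\M$. In both ranges of $p$, Jensen's inequality and the definition of $K$ give
\begin{equation}\label{rho}
\rho^{-1}\in\Hc,\qquad\rho_N^{-1}=\sigma,\qquad w_n\le\rho_n^{p-1},\qquad\sigma_n\le K\rho_n^{-1}.
\end{equation}
The last property is used only in Lemma \ref{first}. The indices $\eta$ and $\kappa$ run over finite sets unless the context says otherwise.

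\subsection{A weak-type bound}
The following estimate is the core of the proof. Put $\theta=\frac12\min\{1,p-1\}$.

\begin{proposition}\label{weak}
Let $V^\eta$ be stopping sequences of finite trace, and let
$$Y_n=\sum_\eta V_n^\eta:\eta\rho_n^{-1},\qquad B=\sum_\eta\eta^{p-1}\tau(V_N^\eta).$$
For every $\lambda>0$ there is a positive $Z\in L_1(\M)\cap\M$ such that $Y_n\le\lambda+Z$ for all $n$ and
$$\lambda^{p-1}\tau(wZ)\lesssim\min\{\lambda,\lambda^{-1}\}^\theta B.$$
\end{proposition}

\begin{proof}
Write $Y_n^\eta=V_n^\eta:\eta\rho_n^{-1}$. Then $Y^\eta\in\Hc$, $Y_n^\eta\le V_n^\eta$ and $Y_n^\eta\le\eta\rho_n^{-1}$. Let
$$\beta=p-1-\theta=\theta+(p-2)_+,\qquad\Lambda=L\lambda^{-\beta},$$
where $L>0$ will be chosen in Step 4. Let $\nu_0>0$ be smaller than each of the finitely many numbers in \eqref{nu} below, and put $\varphi(t)=(t+\nu_0)^\theta-\nu_0^\theta$.

\emph{Step 1. The functional.} For a positive $Z\in L_1(\M_n)$ define
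$$R=(\lambda+Z+Y_n)^{-1},\qquad\Phi_n^\eta=Y_n^\eta-Y_n^\eta RY_n^\eta,\qquad F_n(Z)=\sum_\eta\eta^{p-1}\tau\big(\varphi(\Phi_n^\eta)\big).$$
Since $0\le\Phi_n^\eta\le Y_n^\eta\le V^\eta_n$, we have $0\le F_n\le B$. The resolvent identity shows that $F_n$ is continuous in $L_1$. We claim that
\begin{equation}\label{mono}
F_{n-1}(Z)\le F_n(Z)\qquad\text{for positive }Z\in L_1(\M_{n-1}).
\end{equation}
By continuity we may take $Z$ bounded. For $k=n-1,n$ we then have
$$\Phi_k^\eta=Y_k^\eta:\Big(\lambda+Z+\sum_{\eta'\ne\eta}Y_k^{\eta'}\Big).$$
By Lemma \ref{H}, the two-term sequence $(\Phi_k^\eta+\nu_0)^\theta$ lies in $\Hc$ and is therefore a submartingale. This gives \eqref{mono}.

\emph{Step 2. The construction.} Fix $c>0$ with $c\le w$ and put $Z_{-1}=0$. Given $Z_{n-1}$, consider
$$\Psi(z)=\tau(w_nz)-\Lambda F_n(Z_{n-1}+z)$$
on the positive cone of $L_1(\M_n)$. It is continuous and bounded below. By Ekeland's variational principle \cite{Ek}, there is $z_n\geq 0$ such that $\Psi(z_n)\le\Psi(0)$ and $\Psi(z)\ge\Psi(z_n)-c\|z-z_n\|_1$ for all $z\geq 0$. Set $Z_n=Z_{n-1}+z_n$. The first property and \eqref{mono} give
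\begin{equation}\label{cost}
\tau(wZ_N)=\sum_n\tau(w_nz_n)\le\Lambda\sum_n\big(F_n(Z_n)-F_n(Z_{n-1})\big)\le\Lambda B .
\end{equation}

From now on we fix $n$, drop it from the notation, and evaluate $R$ and $\Phi^\eta$ at $Z_n$. The derivative of $\Phi^\eta$ in a positive direction $z\in L_1(\M_n)\cap\M_n$ is $Y^\eta RzRY^\eta$. So the second property of $z_n$ yields
$$\Lambda\sum_\eta\eta^{p-1}RY^\eta\varphi'(\Phi^\eta)Y^\eta R\le w_n+c\le2\rho^{p-1}.$$
The function $\varphi'$ is operator decreasing and $\Phi^\eta\le Y^\eta$. Hence, for every $\eta$,
\begin{equation}\label{stop}
\theta\Lambda\eta^{p-1}R\,(Y^\eta)^2(Y^\eta+\nu_0)^{\theta-1}R\le2\rho^{p-1}.
\end{equation}

\emph{Step 3. Almost orthogonality.} Let $G_\eta=(Y^\eta)^{1/2}$. Note that $\|R^{1/2}G_\eta\|\le1$, $\|G_\eta\|\le1$ and $\|R\|\le1/\lambda$. Fix $\eta\le\eta'$ and put
\begin{equation}\label{nu}
r=(\eta/\eta')^{p-1},\qquad\nu=\lambda(r/L)^{1/(1+\beta)}.
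\end{equation}
With $e=1_{(\nu,\infty)}(Y^{\eta'})$ and $g=1_{[0,\eta/\nu]}(\rho)$, split
$$G_{\eta'}RG_\eta=(1-e)G_{\eta'}RG_\eta+eG_{\eta'}R(1-g)G_\eta+eG_{\eta'}RgG_\eta .$$
We have $\|(1-e)G_{\eta'}\|^2\le\nu$. Also $\|(1-g)G_\eta\|^2\le\nu$, because $Y^\eta\le\eta\rho^{-1}$. So each of the first two terms has norm at most $(\nu/\lambda)^{1/2}$.

For the third term, \eqref{stop} for $\eta'$ and $\nu\ge\nu_0$ give
$$\|eG_{\eta'}R\zeta\|^2\le\frac{4}{\theta\Lambda(\eta')^{p-1}\nu^\theta}\,\|\rho^{(p-1)/2}\zeta\|^2,\qquad\zeta\in\M .$$
Moreover,
$$\|\rho^{(p-1)/2}gG_\eta\|^2\le\eta^{p-1}\nu^{-(p-2)_+}.$$
For $p\ge2$ this follows from $Y^\eta\le\eta\rho^{-1}$ and the definition of $g$. For $p<2$ it follows from $Y^\eta\le(Y^\eta)^{p-1}\le\eta^{p-1}\rho^{1-p}$. Thus the squared norm of the third term is $\lesssim r/(\Lambda\nu^\beta)=\nu/\lambda$. Combining this with the trivial bound, we get
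\begin{equation}\label{entry}
\|G_{\eta'}RG_\eta\|\le\min\big\{\lambda^{-1},\,C_p(r/L)^{1/(2+2\beta)}\big\}.
\end{equation}

\emph{Step 4. Conclusion.} The norm of $R^{1/2}YR^{1/2}$ equals that of the self-adjoint operator matrix $(G_{\eta'}RG_\eta)_{\eta',\eta}$. By \eqref{entry} and Schur's test, it is at most
$$2\sum_{k\ge0}\min\big\{\lambda^{-1},\,C_p(2^{-k(p-1)}/L)^{1/(2+2\beta)}\big\}.$$
For $\lambda\ge1$ and $L=\lambda^{-2\theta}$ this is $\lesssim(1+\log\lambda)/\lambda$. So it is at most $1/2$ when $\lambda\ge\lambda_0(p)$. For $\lambda<\lambda_0(p)$ we make it at most $1/2$ by taking for $L$ a large constant depending on $p$. In both cases $Y_n\le\frac12(\lambda+Z_n+Y_n)$, that is, $Y_n\le\lambda+Z_n\le\lambda+Z_N$. By \eqref{cost},
$$\lambda^{p-1}\tau(wZ_N)\le L\lambda^\theta B\lesssim\min\{\lambda,\lambda^{-1}\}^\theta B .$$

It remains to make the majorant bounded. Let $t=\max_n\|Y_n\|$ and $e=1_{(t,\infty)}(Z_N)$. Then
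$$Y_n\le2eY_ne+2(1-e)Y_n(1-e)\le2\lambda+2\min\{Z_N,t\}.$$
Apply this with $\lambda/2$ in place of $\lambda$.
\end{proof}

The gain $\min\{\lambda,\lambda^{-1}\}^\theta$ allows us to sum over all levels.

\begin{proposition}\label{cells}
If $V^{\eta,\kappa}$ are stopping sequences of finite trace, then
$$\Big\|\Big(\sum_{\eta,\kappa}\kappa V_n^{\eta,\kappa}:\eta\rho_n^{-1}\Big)_n\Big\|_*^p\lesssim\sum_{\eta,\kappa}\eta^{p-1}\kappa\,\tau(V_N^{\eta,\kappa}).$$
\end{proposition}

\begin{proof}
Put $Y_n^\kappa=\sum_\eta V_n^{\eta,\kappa}:(\eta/\kappa)\rho_n^{-1}$ and $B_\kappa=\sum_\eta(\eta/\kappa)^{p-1}\tau(V_N^{\eta,\kappa})$. We must show that $\|\sum_\kappa\kappa Y^\kappa\|_*^p\lesssim\sum_\kappa\kappa^pB_\kappa$. Take $m$ so large that $Y_n^\kappa\le2^m$ for all $\kappa,n$. For $|k|\le m$, Proposition \ref{weak} gives $Z^{\kappa,k}$ with
$$Y_n^\kappa\le2^k+Z^{\kappa,k},\qquad2^{k(p-1)}\tau(wZ^{\kappa,k})\lesssim2^{-\theta|k|}B_\kappa ,$$
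and we may take $Z^{\kappa,m}=0$.

Fix $\kappa$ and $n$. Put $\xi=(Y_n^\kappa)^{1/2}$, $r_k=2^k(2^k+Z^{\kappa,k})^{-1}\xi$ and $v_k=\xi-r_k$. Then $r_kr_k^*\le2^k$, $v_kv_k^*\le Z^{\kappa,k}$ and $r_m=\xi$. The difference $d_k=r_k-r_{k-1}=v_{k-1}-v_k$ can be estimated in two ways, so \eqref{meet} gives
$$d_kd_k^*\le8Q^{\kappa,k},\qquad Q^{\kappa,k}=2^k:(Z^{\kappa,k}+Z^{\kappa,k-1}).$$
Since $\xi=r_{-m}+\sum_{-m<k\le m}d_k$, inequality \eqref{CS} implies
$$Y_n^\kappa\lesssim2^{-m}+\sum_{-m<k\le m}(1+k^2)Q^{\kappa,k}.$$
The operators $Q^{\kappa,k}$ do not depend on $n$, and $Q^{\kappa,k}\le2^k$. By \eqref{levels}, for each $k$,
$$\Big\|\sum_\kappa\kappa Q^{\kappa,k}\Big\|_*^p\lesssim\sum_\kappa\kappa^p2^{k(p-1)}\tau(wQ^{\kappa,k})\lesssim2^{-\theta|k|}\sum_\kappa\kappa^pB_\kappa .$$
Sum over $k$ by subadditivity, let $m\to\infty$ and use the Fatou property.
\end{proof}

\subsection{A maximal inequality for the class $\Hc$}
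Next we cut a process from $\Hc$ into pieces of the above form. No weight is involved here.

\begin{lemma}\label{cut}
Let $X\in\Hc$, $\tau(X_N)<\infty$ and $\delta>0$, and put $\widetilde X=X+\delta$. There are finitely many stopping sequences $W^{\kappa,j}$, $j\ge1$, such that
$$\widetilde X_n\lesssim\delta+\sum_jj^22^{-j}\sum_\kappa\kappa W_n^{\kappa,j}:\widetilde X_n$$
for all $n$, and $\sum_\kappa\kappa\,\tau(W_N^{\kappa,j})\lesssim2^j\tau(X_N)$ for all $j$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\gamma=2^{-8}$, and let $\kappa_0$ be the least power of $2$ with $\kappa_0\ge4\delta/\gamma$. For $\kappa\ge\kappa_0$ put $T^\kappa=\widetilde X:\kappa\in\Hc$. For $\kappa>\kappa_0$ apply Cuculescu's construction to $T_n^\kappa-\gamma\kappa$, and let $U_n^\kappa=1-q_n$. Only finitely many $U^\kappa$ are nonzero.

Each $\pi_n$ has finite trace, because $(\gamma\kappa-\delta)\pi_n\le\pi_nX_n\pi_n$. As $T^\kappa$ is a submartingale, $\gamma\kappa\,\tau(U_N^\kappa)\le\tau(T_N^\kappa U_N^\kappa)$. But
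$T_N^\kappa\le\gamma\kappa/2+\kappa1_{(\gamma\kappa/4,\infty)}(X_N)$.
Hence $\tau(U_N^\kappa)\le2\gamma^{-1}\tau(1_{(\gamma\kappa/4,\infty)}(X_N))$, and
\begin{equation}\label{count}
\sum_\kappa\kappa\,\tau(U_N^\kappa)\lesssim\tau(X_N).
\end{equation}

We now drop the index $n$. Functional calculus gives $T^\kappa-T^{\kappa/2}\le(T^\kappa)^2/\kappa$, so $\widetilde X\le\kappa_0+\sum_{\kappa>\kappa_0}(T^\kappa)^2/\kappa$. The operator $T^\kappa(1-U^\kappa)T^\kappa/\kappa$ is dominated by $\gamma\kappa$ and by $\widetilde X^2/\kappa$. By \eqref{meet} it is dominated by $2\min\{\gamma\kappa,\widetilde X^2/\kappa\}$. The sum of these over $\kappa$ is at most $8\sqrt\gamma\,\widetilde X=\widetilde X/2$. Therefore
\begin{equation}\label{columns}
\widetilde X\le2\kappa_0+2\sum_\kappa\kappa^{-1}T^\kappa U^\kappa T^\kappa .
\end{equation}

\emph{Step 2.} Fix $\kappa$ and write $T=T^\kappa$, $U=U^\kappa$. For $\e>0$ we construct a stopping sequence $W$ such that
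\begin{equation}\label{track}
U_n\big(T_n-S_{W_n}(T_n)\big)U_n\le\e\kappa,\qquad\tau(W_N)\le\tau(U_N)/\e .
\end{equation}
Put $W_{-1}=0$. At time $n$ let
$$E=T_n-S_{W_{n-1}}(T_n),\qquad e_n=1_{(\e\kappa,\infty)}(U_nEU_n),\qquad W_n=W_{n-1}\vee\ell(T_ne_n).$$
Then $E'=T_n-S_{W_n}(T_n)$ satisfies $0\le E'\le E$, and $E'e_n=0$ by \eqref{short}. Hence $U_nE'U_n\le(U_n-e_n)E(U_n-e_n)\le\e\kappa$.

Let $c_n=\tau(U_nS_{W_n}(T_n))$ and $c_{-1}=0$. By Lemma \ref{H}, $\tau(U_nS_{W_{n-1}}(T_n))\ge c_{n-1}$. So
$$c_n-c_{n-1}\ge\tau(U_n(E-E'))\ge\tau(e_nEe_n)\ge\e\kappa\,\tau(e_n).$$
Since $c_N\le\kappa\tau(U_N)$ and $\tau(W_N)\le\sum_n\tau(e_n)$, this proves \eqref{track}.

\emph{Step 3.} Let $W^j=W^{\kappa,j}$ be the join of the sequences obtained for $\e=2^{-1},\dots,2^{-j}$, and let $W^0=0$. Then $\tau(W_N^j)\le2^{j+1}\tau(U_N)$, and the trace bound of the lemma follows from \eqref{count}.

Drop $n$ again. The operators $E_j=T-S_{W^j}(T)$ decrease and satisfy $UE_jU\le2^{-j}\kappa$. For $D_j=E_{j-1}-E_j$ we thus have $UD_jU\le2^{1-j}\kappa$, and so $D_jUD_j\le2^{1-j}\kappa D_j$. Similarly $E_mUE_m\le2^{-m}\kappa^2$. Furthermore $D_j\le S_{W^j}(T)\le2(\kappa W^j:\widetilde X)$ by \eqref{meet}. Applying \eqref{CS} to $TU=E_mU+\sum_{j\le m}D_jU$, we get
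$$\kappa^{-1}TUT\lesssim2^{-m}\kappa+\sum_{j\le m}j^22^{-j}(\kappa W^j:\widetilde X).$$
Insert this into \eqref{columns} with $m$ large enough.
\end{proof}

\begin{proposition}\label{Hmax}
If $X^\eta\in\Hc$ and $X_n^\eta\le\eta\rho_n^{-1}$ for all $\eta$ and $n$, then
$$\Big\|\sum_\eta X^\eta\Big\|_*^p\lesssim\sum_\eta\eta^{p-1}\tau(X_N^\eta).$$
\end{proposition}

\begin{proof}
Denote the right-hand side by $B$ and assume that it is finite. For small $\delta$ we have $X_n^\eta+\delta\le2\eta\rho_n^{-1}$. So Lemma \ref{cut} gives
$$X_n^\eta\lesssim\delta+\sum_jj^22^{-j}\sum_\kappa\kappa W_n^{\eta,\kappa,j}:\eta\rho_n^{-1}.$$
For fixed $j$, Proposition \ref{cells} bounds the norm of the sum over $\eta$ and $\kappa$ by a multiple of $(2^jB)^{1/p}$. The series $\sum_jj^22^{-j+j/p}$ converges. Let $\delta\to0$.
\end{proof}

\subsection{From martingales to the class $\Hc$}
This is where Muckenhoupt's condition is used.

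\begin{lemma}\label{first}
Let $0\le y\le\sigma$, $\tau(y)<\infty$ and $\mu>1$. There are $L^j\in\Hc$, $j\ge1$, such that $L_n^j\le\rho_n^{-1}$, $\tau(L_N^j)\le6(3\mu)^j\tau(y)$ and, for all $m$ and $n$,
$$\E_ny\lesssim K\Big(\mu^{-m}\rho_n^{-1}+\sum_{j=1}^mj^2\mu^{1-j}L_n^j\Big).$$
\end{lemma}

\begin{proof}
For $j\ge1$, apply Cuculescu's construction to $\E_ny-\mu^{-j}\sigma_n$, and put $V_n^j=1-q_n^j$. Since $\mu^{-j}\tau(\sigma\pi_n)\le\tau(y\pi_n)$, we have $\tau(\sigma V_N^j)\le\mu^j\tau(y)$. Define
$$X^0=0,\qquad X_n^j=S_{V_n^j}\big(3X_n^{j-1}+6\mu^{1-j}\rho_n^{-1}\big).$$
By Lemma \ref{H}, $X^j\in\Hc$. As $\rho_N^{-1}=\sigma$, we get $\tau(X_N^j)\le3\tau(X_N^{j-1})+6\mu\tau(y)$, and so $\tau(X_N^j)\le3^{j+1}\mu\tau(y)$. Thus
$$L^j=\rho^{-1}:\mu^{j-1}(X^j+X^{j-1})$$
belongs to $\Hc$ and obeys the two stated bounds.

Fix $n$ and put $\xi=(\E_ny/K)^{1/2}$. By \eqref{rho}, we have $\xi\xi^*\le\rho_n^{-1}$ and
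$$q_n^j\xi\xi^*q_n^j\le\mu^{-j}q_n^j\rho_n^{-1}q_n^j .$$
Douglas' factorization lemma gives a contraction $c_j$ with $q_n^j\xi=\mu^{-j/2}q_n^j\rho_n^{-1/2}c_j$. Let $r_0=\xi$, $r_j=\mu^{-j/2}\rho_n^{-1/2}c_j$ and $v_j=\xi-r_j$. Then $r_jr_j^*\le\mu^{-j}\rho_n^{-1}$ for $j\geq 0$, and $v_j=V_n^jv_j$ for $j\geq 1$.

We claim that $v_jv_j^*\le X_n^j$. This is clear for $j=0$. Since $v_j=v_{j-1}+r_{j-1}-r_j$, induction gives $v_jv_j^*\le3X_n^{j-1}+6\mu^{1-j}\rho_n^{-1}$. The left-hand side is supported by $V_n^j$, so the claim follows from the maximality of the shorted operator.

Consequently $d_j=r_{j-1}-r_j=v_j-v_{j-1}$ satisfies $d_jd_j^*\le4\mu^{1-j}\rho_n^{-1}$ and $d_jd_j^*\le2(X_n^j+X_n^{j-1})$. By \eqref{meet}, $d_jd_j^*\le8\mu^{1-j}L_n^j$. Apply \eqref{CS} to $\xi=r_m+\sum_{j\le m}d_j$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{main} and Theorem \ref{small}\,{\rm (i)}]
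Any positive $x\in L_p^w(\D)$ is the sum of a series of bounded, integrable, positive elements, each supported by finitely many $f_i$, whose norms sum to at most $2\|x\|_{p,w}$. So it suffices to prove \eqref{goal} for $x$ of this kind.

\emph{Bounded weights.} Let $w$ and $w^{-1}$ be bounded. By the Fatou property we may stop the filtration at a finite time and append $\M$ as its last term. This does not increase $K$. Put
$$y^\eta=\eta^{-1}x\,1_{(\eta/2,\eta]}(xw^s).$$
Since $x$ commutes with $w$, we have $y^\eta\le\sigma$ and $\sum_\eta\eta^p\tau(y^\eta)\lesssim\tau(wx^p)$. Also, $x$ is the norm limit of finite sums $\sum_\eta\eta y^\eta$.

Apply Lemma \ref{first} to each $y^\eta$ with $\mu=6^s$, obtaining processes $L^{\eta,j}$. For fixed $j$, Proposition \ref{Hmax} applies to $X^\eta=\eta L^{\eta,j}$ and gives
$$\Big\|\sum_\eta\eta L^{\eta,j}\Big\|_*^p\lesssim(3\mu)^j\tau(wx^p).$$
Since $\mu^{-j}(3\mu)^{j/p}=2^{-j/p}$, the Fatou property yields
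$$\|(\E_nx)_n\|_*\lesssim K\sum_{j\ge1}j^22^{-j/p}\|x\|_{p,w}\lesssim K\|x\|_{p,w}.$$

\emph{General weights.} Let $l=2^k$, $\psi(t)=\min\{\max\{t,1/l\},l\}$ and $u=\psi(w)$. Suppose that $p\ge2$. We have $\psi(t)\le2(t:l)+1/l\le3\psi(t)$, and $t\mapsto t:l$ is operator concave and monotone. Hence $\E_nu\le3\psi(w_n)$ and
$$\E_n(u^{-s})\le2(\sigma_n:l^s)+l^{-s}\le3K\psi(w_n)^{-s}\le9K(\E_nu)^{-s}.$$
So truncation multiplies $K$ by at most $9$. For $p<2$ the same follows by applying the case $p=2$ to $w^s$.

Thus, for large $k$, the martingale has a majorant $a_k$ which commutes with $u$ and satisfies $\tau(ua_k^p)\lesssim K^p\tau(wx^p)$. Let $J_m=\sum_{|i|\le m}f_i$. The operators $a_kJ_{k-1}$ are bounded in $L_p^w(\D)$. A weak cluster point $a$ satisfies $\|a\|_{p,w}\lesssim K\|x\|_{p,w}$ and $J_m(a-\E_nx)J_m\ge0$ for all $m,n$. Since $w$ and $\sigma$ are $\tau$-measurable, $\tau(1-J_m)\to0$. So $\E_nx\le a$, and \eqref{goal} is proved.
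\end{proof}

\section{The symmetric norm and metric spaces}

In this section $w$ and $w^{-1}$ are bounded. The constants do not depend on their norms.

\subsection{The symmetric weighted norm}
For positive $x_n$, the norm of $(x_n)$ in $L_p(\M;\ell_\infty)$ is the infimum of $\|a\|_p$ over all common majorants $a$. It equals the supremum of $\sum_n\tau(x_ng_n)$ over finite positive sequences with $\|\sum_ng_n\|_{p'}\le1$; see \cite{Ju,JX}.

\begin{theorem}\label{sym}
Let $2\le q<p<\infty$ and $w\in A_q$. Then for all $x\in L_p(\M)$,
$$\big\|\big(w^{1/2p}\E_n(x)w^{1/2p}\big)_n\big\|_{L_p(\M;\ell_\infty)}\le c_{p,q}[w]_{A_q}^{q'/p}\,\|w^{1/2p}xw^{1/2p}\|_p .$$
\end{theorem}

\begin{proof}
We may assume that $x\ge0$ and $n\le N$. Let $K=[w]_{A_q}^{1/(q-1)}$ and
$$T_nX=w^{1/2q}\E_n(w^{-1/2q}Xw^{-1/2q})w^{1/2q},\qquad m(X)=\|(T_nX)_{n\le N}\|_{L_q(\M;\ell_\infty)}.$$
Put $X_t=U_tXU_t^*$, where $U_t=\sum_je^{ijt}f_j$. We first show that for $X\ge0$,
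\begin{equation}\label{aver}
\int m(X_t)^q\,dt\le c_qK^q\|X\|_q^q ,
\end{equation}
where $dt$ is the normalized measure on $[0,2\pi]$.

Consider $\M\otimes M_R$ with the filtration $\M_n\otimes M_R$. The weight $\widetilde w=w\otimes\operatorname{diag}(2^k)_{k=1}^R$ has the same characteristic as $w$. With $\phi_t=(e^{ikt})_{k=1}^R$, let
$$\widetilde X=\int X_t\otimes\phi_t\phi_t^*\,dt=\sum_{i+k=j+l}f_iXf_j\otimes e_{kl}.$$
This operator commutes with $\widetilde w$. It is a direct sum of at most $R+d$ compressions of $X$, where $d$ depends only on $w$. Apply \eqref{goal} with exponent $q$ to $\widetilde w^{-1/q}\widetilde X$. We obtain $A$ such that $(T_n\otimes\mathrm{id})\widetilde X\le A$ for all $n$ and $\|A\|_q^q\le c_qK^q(R+d)\|X\|_q^q$.

The compression $A_r=R^{-1}(1\otimes\phi_r^*)A(1\otimes\phi_r)$ dominates $T_n$ of the Fej\'er mean $\int X_t\,R^{-1}|\phi_r^*\phi_t|^2dt$. Since $\int\phi_r\phi_r^*\,dr=1$, Jensen's inequality gives $\int\|A_r\|_q^q\,dr\le\|A\|_q^q/R$. Letting $R\to\infty$, we get \eqref{aver}.

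Now let $X=w^{1/2p}xw^{1/2p}$, $g_n\ge0$ and $g=\sum_ng_n$, with $\|X\|_p=\|g\|_{p'}=1$. By approximation, we may assume that $X$ and $g$ are bounded and invertible on their supports, which have finite trace. Write $g_n=g^{1/2}c_n^*c_ng^{1/2}$ with $\sum_nc_n^*c_n\le1$. As $\E_n$ is completely positive,
$$\langle\alpha\otimes\zeta,\alpha'\otimes\zeta'\rangle_n=\tau\big(\alpha\E_n(\zeta\zeta'^*)\alpha'^*\big)$$
is a semi-inner product on $L_2(\M)\otimes\M$. In the direct sum of the resulting Hilbert spaces, consider
$$F(z)=\Big(c_ng^{\frac{p'}2(1-\frac zq)}w^{\frac z{2q}}\otimes w^{-\frac z{2q}}X^{\frac{pz}{2q}}\Big)_n,\qquad0\le\operatorname{Re}z\le1 .$$
This function is bounded and analytic. We have
$$\|F(it)\|^2\le1,\qquad\|F(1+it)\|^2\le m\big((X^{p/q})_{-t\log2/(2q)}\big),$$
and $\|F(q/p)\|^2=\sum_n\tau\big(g_nw^{1/2p}\E_n(x)w^{1/2p}\big)$. The function $\log\|F\|$ is subharmonic, and the harmonic measure of the strip has an exponentially decaying density. By Jensen's inequality, periodicity and \eqref{aver}, we conclude that $\|F(q/p)\|^2\le c_{p,q}K^{q/p}$.
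\end{proof}

\subsection{Maximal inequalities on metric spaces}
Let $(\Omega,d,\mu)$ be a metric space with a doubling Radon measure, in which balls have positive and finite measure. Let $\M=L_\infty(\Omega)\overline\otimes\mathcal N$ with $\mathcal N$ semifinite. Denote by $\mathcal A_rf(\omega)$ the average of $f$ over the ball $B(\omega,r)$. Define $[w]_{A_p}$ by \eqref{Ap}, with averages over balls in place of $\E_n$. For $p\ge 2$, the next statement extends Mei's inequality \cite{Me} and the strong-type part of \cite[Theorem 4.1]{GJOW} to operator weights.

\begin{theorem}
Let $2\le p<\infty$ and $w\in A_p$. For any positive $f\in L_p(\M)$ there is $a$ such that $\mathcal A_rf\le a$ for all $r>0$ and
$$\tau(wa^p)^{1/p}\le c\,[w]_{A_p}^{1/(p-1)}\tau(wf^p)^{1/p},$$
where $c$ depends only on $p$ and the doubling constant.
\end{theorem}

\begin{proof}
By \cite[Theorem 4.1]{HK}, there are boundedly many atomic filtrations of $\Omega$, indexed by $\Z$, with two properties. Each ball lies in an atom of comparable measure, and each atom lies in a ball of comparable measure. If an atom $Q$ lies in such a ball $B$, then the averages satisfy
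$$\langle\sigma\rangle_Q\le C\langle\sigma\rangle_B\le C[w]_{A_p}^s\langle w\rangle_B^{-s}\le C^{1+s}[w]_{A_p}^s\langle w\rangle_Q^{-s}.$$
So $w$ is an $A_p$ weight for each filtration. Lemma \ref{commute}, \eqref{goal} and the Fatou property give a majorant in $L_p^w(\D)$ for each of the martingales generated by $f$. A multiple of their sum dominates all the $\mathcal A_rf$.
\end{proof}

\section{Counterexamples}

If a projection $f$ commutes with $w$ and $w\ge Wf$ for a number $W$, then for $a\ge0$,
\begin{equation}\label{lower}
\tau(wa^p)\ge W\tau\big((faf)^p\big),\qquad\|w^{1/2p}aw^{1/2p}\|_p^p\ge W\tau\big((faf)^p\big).
\end{equation}
So the lower bounds below hold for the symmetric norm as well.

\subsection{Failure for $A_1$ weights}
We transfer the trigonometric system in a weighted $L_2$ space to the dyadic filtration. Conjugation by a diagonal matrix of Rademacher functions is a device familiar from \cite{NPTV}.

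\begin{proof}[Proof of Theorem \ref{small}\,{\rm (ii)}]
Identify $\mathbb T$ with $[-\frac12,\frac12)$ and let $e_k(t)=e^{2\pi ikt}$. Let $P_n$ be the projection of $L_2(\mathbb T)$ onto the span of $\{e_k:k\le n\}$. Take $\M=L_\infty[0,1)\overline\otimes B(L_2(\mathbb T))$ with the dyadic filtration. Put $D=P_0+\sum_{k\ge1}r_ke_ke_k^*$, where the $r_k$ are the Rademacher functions. For a constant operator $b$,
\begin{equation}\label{conj}
\E_n(DbD)=D\Big(P_nbP_n+\sum_{k>n}\langle be_k,e_k\rangle e_ke_k^*\Big)D .
\end{equation}

Fix $\beta\in(p-1,1)$. In this proof the constants may depend on $\beta$. For an integer $m\ge3$, let $u$ be the operator of multiplication by
$$u(t)=\max\big\{1,\min\{(m^2|t|)^\beta,|t|^{-\beta}\}\big\},$$
and put $w=DuD$. Maxima and minima of scalar $A_2$ weights are $A_2$ weights, so $u\in A_2(\mathbb T)$ uniformly in $m$. By the Hunt--Muckenhoupt--Wheeden theorem \cite{HMW}, the $P_n$ are uniformly bounded on $L_2(u)$. In other words, $P_nuP_n\lesssim u$. Also $\int u\lesssim1\le u$. By \eqref{conj}, $[w]_{A_1}\lesssim1$.

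Let $\xi=m^{-1}\sum_{k=1}^{m^2}e_k$ and $x=D\xi\xi^*D$. Then $x$ is a projection. Since $|\xi(t)|^2\le\min\{m^2,(mt)^{-2}\}$ and $u(t)\le1+(m^2|t|)^\beta$, we have
$$\|w^{1/2p}xw^{1/2p}\|_p^p\le\tau(wx^p)=\int u|\xi|^2\lesssim1 .$$

Suppose that $\E_nx\le a$ for all $n$, and let $b$ be the value of $DaD$ at a point of $[0,1)$. By \eqref{conj}, almost surely $b\ge(P_n\xi)(P_n\xi)^*$ for all $n$. So $d_j=(P_{jm}-P_{(j-1)m})\xi$ satisfies $d_jd_j^*\le4b$ for $1\le j\le m$.

Let $I=[\frac1{2m},\frac3{2m})$. Since $d_j=e_{(j-1)m}d_1$ as functions, the vectors $g_j=\sqrt m\,1_I\,d_j/|d_j|$ are orthonormal, and
$$\langle d_j,g_j\rangle=m^{-1/2}\int_I\Big|\frac{\sin\pi mt}{\sin\pi t}\Big|\,dt\gtrsim m^{-1/2}.$$
Hence $\tr(1_Ib1_I)^p\ge\sum_j\langle bg_j,g_j\rangle^p\gtrsim m^{1-p}$. On $I$ we have $u\ge(m/2)^\beta$. By \eqref{lower}, $\tau(wa^p)\gtrsim m^{\beta+1-p}$, which tends to infinity with $m$.
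\end{proof}

\subsection{Uniform boundedness is not sufficient}
The matrix $(1/(t-i+1))_{t\ge i}$ is unbounded on $\ell_p$, while its corners $\{i\le n\le t\}$ are uniformly bounded by Hilbert's inequality. We build a filtration in which each $\E_n$ sees only one corner.

\begin{proof}[Proof of Theorem \ref{nomuck}]
Let $H=\sum_{k=1}^N1/k$ and $W=NH$, and fix an integer $L\ge W$. Consider the following independent random variables:
\begin{itemize}
\item labels $l_1,\dots,l_{2N}$, uniform in $\{1,\dots,L\}$;
\item symmetric signs $\e_1,\dots,\e_{2N}$;
\item a time $\Theta$ with $\mathbb P(\Theta=\infty)=1/2$ and $\mathbb P(\Theta=t)=1/(2N)$ for $N<t\le2N$.
\end{itemize}
For $n\le2N$, let $\mathcal F_n$ be generated by $l_1,\dots,l_n$ and all events contained in $\{\Theta<n\}$. For $n>2N$, let $\mathcal F_n$ contain all events.

Our matrices act on the space with orthonormal basis $e_{i,l}$, $i\le2N$, $l\le L$. Write $h_i=e_{i,l_i}$. Put $\alpha_k=1/(H(k+1))$ for $0\le k<N$, and $\alpha_k=0$ otherwise. On $\{\Theta=t\}$ define the unit vector $v=\sum_i\e_i\alpha_{t-i}^{1/2}h_i$, and on $\{\Theta=\infty\}$ let $v=0$. Set $f=vv^*$ and $w=1+Wf$.

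(ii) Take $x=1_{\{\Theta=\infty\}}\sum_ih_ih_i^*$, so that $\tau(wx^p)=N$. On $\{\Theta\ge t\}$ we have $\E_tx\ge\frac12\sum_{i\le t}h_ih_i^*$. Thus any common majorant satisfies $\langle av,v\rangle\ge1/2$ on $\{\Theta<\infty\}$. By \eqref{lower}, $\tau(wa^p)\ge2^{-p-1}NH$.

(i) We may assume that $n\le2N$. Let $z=\E_ny$. On $\{\Theta<n\}$ we have $z=y$, and we take $a=y$. Elsewhere we take $a=2fzf+2(1-f)z(1-f)\ge z$, so that
$$\tr(wa^p)\le2^p\big(\tr z^p+W\langle zv,v\rangle^p\big).$$
Condition on an atom of $\mathcal F_n$ inside $\{\Theta\ge n\}$. There $z$ is constant, and each finite value of $\Theta$ has probability at most $1/N$. Put $z_i=\langle zh_i,h_i\rangle$. The Khintchine--Kahane inequality for $z^{1/2}v$ gives
$$W\,\mathbb E\langle zv,v\rangle^p\lesssim\frac WN\sum_{t\ge n}\Big(\sum_{i\le n}\alpha_{t-i}z_i\Big)^p+\frac WN\sum_{t=N+1}^{2N}\mathbb E\Big(\sum_{i>n}\alpha_{t-i}z_i\Big)^p .$$
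By Hilbert's inequality, the first term is $\lesssim H^{1-p}\sum_{i\le n}z_i^p\le\tr z^p$. For $i>n$ the label $l_i$ is still uniform, so $\mathbb Ez_i^p\le L^{-1}\tr z^p$. By Jensen's inequality, the second term is at most $(W/L)\tr z^p\le\tr z^p$. Integrating, we get
$$\tau(1_{\{\Theta\ge n\}}wa^p)\lesssim\tau(z^p)\le\tau(y^p)\le\tau(wy^p),$$
which proves (i). On $\{\Theta\ge n\}$ the operator $a$ commutes with $w$, and $w\ge1$. So the same estimate shows that the $\E_n$ are uniformly bounded in the symmetric norm.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AT} W. N. Anderson and G. E. Trapp, \emph{Shorted operators. II}, SIAM J. Appl. Math. 28 (1975).
\bibitem{Bu} S. M. Buckley, \emph{Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. 340 (1993).
\bibitem{CG} M. Christ and M. Goldberg, \emph{Vector $A_2$ weights and a Hardy--Littlewood maximal function}, Trans. Amer. Math. Soc. 353 (2001).
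\bibitem{Cu} I. Cuculescu, \emph{Martingales on von Neumann algebras}, J. Multivariate Anal. 1 (1971).
\bibitem{Di} S. Dirksen, \emph{Weak-type interpolation for noncommutative maximal operators}, J. Operator Theory 73 (2015).
\bibitem{Ek} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974).
\bibitem{GJOW} T. Ga\l\k{a}zka, Y. Jiao, A. Os\k{e}kowski and L. Wu, \emph{The sharp weighted maximal inequalities for noncommutative martingales}, arXiv:2211.09358.
\bibitem{GPTV1} T. A. Gillespie, S. Pott, S. Treil and A. Volberg, \emph{Logarithmic growth for matrix martingale transforms}, J. London Math. Soc. 64 (2001).
\bibitem{GPTV2} T. A. Gillespie, S. Pott, S. Treil and A. Volberg, \emph{Logarithmic growth for weighted Hilbert transforms and vector Hankel operators}, J. Operator Theory 52 (2004).
\bibitem{HJX} U. Haagerup, M. Junge and Q. Xu, \emph{A reduction method for noncommutative $L_p$-spaces and applications}, Trans. Amer. Math. Soc. 362 (2010).
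\bibitem{HY} G. Hong and P. Yin, \emph{New matrix-weighted norm inequalities and extrapolation}, arXiv:2610.29118.
\bibitem{HMW} R. Hunt, B. Muckenhoupt and R. Wheeden, \emph{Weighted norm inequalities for the conjugate function and Hilbert transform}, Trans. Amer. Math. Soc. 176 (1973).
\bibitem{HK} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. 126 (2012).
\bibitem{HLYY} T. Hyt\"onen, Y. Li, D. Yang and W. Yuan, \emph{Real-variable theory of function spaces with operator-valued $A_p$ weights in Banach spaces}, arXiv:2604.18303.
\bibitem{Ju} M. Junge, \emph{Doob's inequality for non-commutative martingales}, J. Reine Angew. Math. 549 (2002).
\bibitem{JX} M. Junge and Q. Xu, \emph{Noncommutative maximal ergodic theorems}, J. Amer. Math. Soc. 20 (2007).
\bibitem{Le} A. K. Lerner, \emph{An elementary approach to several results on the Hardy--Littlewood maximal operator}, Proc. Amer. Math. Soc. 136 (2008).
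\bibitem{Me} T. Mei, \emph{Operator valued Hardy spaces}, Mem. Amer. Math. Soc. 188 (2007).
\bibitem{Mu} B. Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. 165 (1972).
\bibitem{NPTV} F. Nazarov, G. Pisier, S. Treil and A. Volberg, \emph{Sharp estimates in vector Carleson imbedding theorem and for vector paraproducts}, J. Reine Angew. Math. 542 (2002).
\bibitem{TV} S. Treil and A. Volberg, \emph{Wavelets and the angle between past and future}, J. Funct. Anal. 143 (1997).
\end{thebibliography}

\end{document}
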